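\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cd}{\mathbf{cd}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Peak functions of Gorenstein$^*$ posets]
{Peak Quasisymmetric Functions\\ of Gorenstein$^*$ Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coefficients of the quasisymmetric function of an Eulerian poset in
Stembridge's peak basis are given by its $\cd$-index. For Gorenstein$^*$
posets they are nonnegative, and Murai and Nevo conjectured that they form the
flag $f$-vector of a colored simplicial complex. We disprove this conjecture
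with a regular CW sphere of dimension five, the least possible. We also show
that the partial sums of these coefficients, which are the flag $h$-numbers,
always satisfy the uniform cover inequalities that the conjecture predicts.
This yields a characterization of the flag $h$-vectors of Gorenstein$^*$ posets
up to a factor depending only on the rank.
\end{abstract}

\maketitle

\section{Introduction}

Once an enumerative invariant is known to be nonnegative, it is natural to ask
which nonnegative values it can take. For the $g$-vector of a simplicial
polytope the answer is a system of nonlinear inequalities, those governing
Hilbert functions of standard graded algebras. Here we consider the same
question for the $\cd$-index.

Billera, Hsiao and van Willigenburg \cite{BHW} proved that the $\cd$-index of
an Eulerian poset $P$ gives the expansion of its quasisymmetric function $F(P)$
in Stembridge's basis $\{\Theta_w\}$ of the peak algebra \cite{Stem}. They
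asked where $F(P)$ lies when $P$ is Gorenstein$^*$, and placed it in a cone
somewhat larger than the one spanned by the $\Theta_w$. Karu \cite{K1} then
showed that it lies in the smaller cone, and by a construction of Stanley
\cite{St} no further linear inequalities hold.

Murai and Nevo \cite{MN1} conjectured a nonlinear restriction: the
coefficients should be the face numbers of a colored simplicial complex. They
characterized the $\cd$-indices of rank $5$ in \cite{MN2}. Murai and Yanagawa
\cite{MY} bounded each coefficient by a product of coefficients of words with a
single $\dd$. Karu \cite{K2} proved the conjecture for simplicial spheres, and
proved that the coefficients are submultiplicative for shellable spheres.
Combinatorial interpretations of the coefficients, under a partitionability
hypothesis, have since been given in \cite{CGS,GW}.

We show that the conjecture is false, and that it nevertheless predicts the
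correct order of magnitude of every flag number. The positive result needs no
shellability. One special case is that the flag $h$-vector of any
Gorenstein$^*$ poset satisfies
$$h_{U\triangle V}\le h_U\,h_V$$
for all $U$ and $V$, where $\triangle$ denotes symmetric difference.

The rest of this section fixes notation. In \S\ref{ranks} we attach iterated
ranks to an arbitrary family of matrices supported on a poset, and prove a
covering inequality for them. In \S\ref{growth} we use the expansion of
\cite{BHW} to identify these ranks with flag $h$-numbers. This gives the
inequalities (Theorem \ref{main}) and the characterization (Theorem
\ref{char}). In \S\ref{sphere} we construct the counterexample (Theorem
\ref{false}); that section does not depend on the two before it.

\subsection{Peak functions and the $\cd$-index}

Let $P$ be an Eulerian poset of rank $n+1$ with rank function $r$. For
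$U\subset[n]$, let $f_U$ be the number of chains with rank set $U$, and define
$h_U$ by $f_U=\sum_{V\subset U}h_V$. In the monomial and fundamental bases,
$$F(P)=\sum_U f_U M_U=\sum_U h_U F_U .$$
Call a set \emph{sparse} if it has no two consecutive elements. For sparse
$T\subset[n-1]$, let $w_T$ be the $\cd$-word of degree $n$ whose $\dd$'s occupy
the pairs $\{i,i+1\}$, $i\in T$. Let $\alpha_T=\alpha_T(P)$ be its coefficient
in the $\cd$-index $\psi_P$, and put $\theta_T=2^{-|T|-1}\Theta_{w_T}$. We set
$\alpha_T=0$ if $T$ is not sparse. The expansion theorem
\cite[Theorem 2.1]{BHW} reads
\begin{equation}\label{bhw}
F(P)=\sum_{T\text{ sparse}}\alpha_T\,\theta_T .
\end{equation}
Following \cite{St}, let $\omega(U)$ be the set of $i\in[n-1]$ such that $U$
contains exactly one of $i$, $i+1$. By \cite[\S2.1]{BHW},
\begin{equation}\label{theta}
\theta_T=\sum_{\substack{U\cap\{i,i+1\}\ne\emptyset\\ \text{for all } i\in T}}
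2^{|U|-|T|}M_U=\sum_{U:\,T\subset\omega(U)}F_U .
\end{equation}
For any $S\subset[n-1]$ we write
$$\beta_S=\sum_{T\subset S}\alpha_T,\qquad\text{so that}\qquad
h_U=\beta_{\omega(U)}.$$
Every $S$ has the form $\omega(U)$, so $\beta$ is the flag $h$-vector with a
different indexing.

\subsection{Gorenstein$^*$ posets and colored complexes}

A graded poset is \emph{Gorenstein$^*$} if the order complex of each open
interval has the rational homology of a sphere of the same dimension. (The same
condition over any other field implies this one.) Face posets of regular CW
spheres, with $\hat0$ and $\hat1$ adjoined, are examples. For such posets
$\alpha_T\ge0$ by \cite{K1}. Hence $1\le\beta_T\le\beta_S$ whenever
$T\subset S$.

In a \emph{colored complex}, the vertices of a simplicial complex are colored
so that no face repeats a color. The Murai--Nevo conjecture
\cite[Conjecture 4.3]{MN1} asserts that there is a colored complex with exactly
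$\alpha_T$ faces of color set $T$, for every $T\subset[n-1]$. Equivalently
\cite[\S1]{K2}, $\alpha$ should be the Hilbert function of a standard
multigraded algebra.

\section{Iterated ranks}\label{ranks}

In this section $P$ is any finite ranked poset with $\hat0$, and $P_j$ is its
set of elements of rank $j$. We are given rational numbers
$\varepsilon(x,\sigma)$, for $x\in P_j$ and $\sigma\in P_{j+1}$, that vanish
unless $x<\sigma$. Write
$\partial\sigma=\sum_x\varepsilon(x,\sigma)\,x\in\Q^{P_j}$. We do not assume
$\partial^2=0$.

\subsection{Systems and their minors}

\begin{definition}
A \emph{system} is a finite-dimensional $\Q$-vector space $E$ with subspaces
$V_y=V_y(E)\subset E^*$, $y\in P$, such that $V_y\supset V_{z}$ for $y\le z$.
A \emph{morphism} $\varphi:E\to E'$ is a linear map with
$\varphi^*V_y(E')\subset V_y(E)$ for all $y$. If $\varphi$ is surjective, $E'$
is a \emph{quotient} of $E$. If $\varphi$ is injective and all these inclusions
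are equalities, it is an \emph{embedding}. A \emph{minor} of $E$ is a system
obtained from $E$ by repeatedly passing to quotients and embedded systems.
\end{definition}

Let $\one$ be the system $\Q$ with every $V_y=\Q^*$. We use two operations.
For $Y\subset P_{j+1}$, put $V(Y)=\sum_{\sigma\in Y}V_\sigma$. The
\emph{restriction} $E|_Y$ is the space $V(Y)^*$, with
$$V_y(E|_Y)=\sum_{\sigma\in Y,\ \sigma\ge y}V_\sigma .$$
The second operation is
$$\B_jE=\sum_{\sigma\in P_{j+1}}\partial\sigma\otimes V_\sigma\ \subset\
\Q^{P_j}\otimes E^* .$$
Writing its elements as $\xi=(\xi_x)_{x\in P_j}$ with $\xi_x\in E^*$, we let
$V_y(\B_jE)$ be the span of the functionals $\xi\mapsto\xi_x(e)$ for $x\ge y$
and $e\in E$. For Cohen--Macaulay sheaves, $\B_j$ is truncation followed by
duality, an operation central to \cite{K1,MY}. We will need it on systems that
are not Cohen--Macaulay.

\begin{proposition}\label{minor}
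Both operations commute with direct sums and take minors to minors. For
$Y,Y'\subset P_{j+1}$, the system $E|_Y$ is a quotient of $E$ and of
$E|_{Y\cup Y'}$, and $E|_{Y\cup Y'}$ embeds in $E|_Y\oplus E|_{Y'}$. Moreover,
$\B_j(E|_Y)$ embeds in $\B_jE$ with image
$\sum_{\sigma\in Y}\partial\sigma\otimes V_\sigma$.
\end{proposition}

\begin{proof}
A morphism $\varphi:E\to E'$ induces $1\otimes\varphi^*:\B_jE'\to\B_jE$. This
pulls the functional indexed by $(x,e)$ back to the one indexed by
$(x,\varphi(e))$. It is therefore a morphism, and an embedding when $\varphi$
is surjective. If $\varphi$ is an embedding, then
$\varphi^*V_\sigma(E')=V_\sigma(E)$ for all $\sigma$, so $1\otimes\varphi^*$ is
surjective. Likewise $\varphi^*$ maps $\sum_{\sigma\in Y}V_\sigma(E')$ to
$\sum_{\sigma\in Y}V_\sigma(E)$, injectively if $\varphi$ is surjective and
surjectively if $\varphi$ is an embedding. So restriction preserves quotients
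and embeddings. The remaining statements are immediate from the definitions.
\end{proof}

For $S=\{j_1>\dots>j_m\}$, define the \emph{iterated rank}
$$b_S(E)=\dim\B_{j_m}\cdots\B_{j_1}E,\qquad b_S=b_S(\one).$$
Then $b_S(E)$ is additive on direct sums and does not increase on passing to a
minor.

The next result compares a quotient of $\B_jE$ with $E$ itself. The maps it
produces are of the kind used generically in \cite{K1,MY}.

\begin{proposition}\label{rado}
Let $X$ be a quotient of $\B_jE$, and let $X(Y)\subset X$ be the image of
$\sum_{\sigma\in Y}\partial\sigma\otimes V_\sigma(E)$. Suppose $p,q$ are
positive integers and
$$\dim X\le\dim X(P_{j+1}\setminus C)+\tfrac pq\dim V(C)
\quad\text{for all } C\subset P_{j+1}.$$
Then $X^{\oplus q}$ is a quotient of $E^{\oplus p}$. In particular,
$b_T(X)\le\frac pq\,b_T(E)$ for all $T$.
\end{proposition}

\begin{proof}
For each $\sigma$, choose bases of $X(\{\sigma\})^{\oplus q}$ and of
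$V_\sigma^{\oplus p}$. Consider the triples $(\sigma,g,f)$ with $g$ in the
first basis and $f$ in the second. The vectors $g$ and the vectors $f$ define
two matroids on this set. By Edmonds' matroid intersection theorem \cite{Ed},
the largest size of a common independent set is the minimum of
$\operatorname{rank}_1A+\operatorname{rank}_2A'$ over all partitions of the
triples into sets $A$, $A'$.

Given such a partition, let $C$ consist of those $\sigma$ for which every $f$
occurs in some triple $(\sigma,g,f)\in A'$. If $\sigma\notin C$, then every $g$
occurs in some triple $(\sigma,g,f)\in A$. So the sum of the two ranks is at
least
$$q\dim X(P_{j+1}\setminus C)+p\dim V(C)\ge q\dim X.$$
Thus there are triples $(\sigma_a,g_a,f_a)$ such that the $g_a$ form a basis of
$X^{\oplus q}$ and the $f_a$ are independent. The map
$e\mapsto\sum_af_a(e)g_a$ is then a surjection $E^{\oplus p}\to X^{\oplus q}$.
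A functional in $V_y(X^{\oplus q})$ vanishes on $g_a$ unless $\sigma_a\ge y$.
Its pullback is therefore a combination of the $f_a$ with $\sigma_a\ge y$, and
these lie in $V_y(E^{\oplus p})$.
\end{proof}

\subsection{A covering inequality}

For projections of sets, the following is the uniform cover inequality of
Bollob\'as and Thomason \cite{BT}. Its usual proof slices along one coordinate,
and no such slicing is available for systems. We instead delete columns of
$\partial$ until Proposition \ref{rado} applies at every level, and remove the
resulting loss by the tensor power trick.

\begin{theorem}\label{cover}
Let $\lambda_T\ge0$, $T\subset S$, satisfy $\sum_{T\ni j}\lambda_T=1$ for every
$j\in S$. Then
$$b_S\le\prod_{T\subset S}b_T^{\lambda_T}.$$
\end{theorem}

\begin{proof}
Let $S=\{j_1>\dots>j_m\}$. We may assume $m\ge1$ and $b_S>0$. Fix $\eta>0$ and
an integer $L$ with $L^\eta\ge2^m$.

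A \emph{selection} is a sequence $\mathbf Y=(Y_1,\dots,Y_m)$ with
$Y_t\subset P_{j_t+1}$. It determines systems
$$E_1=\one|_{Y_1},\qquad E_{t+1}=(\B_{j_t}E_t)|_{Y_{t+1}}\ \ (t<m),\qquad
E_{m+1}=\B_{j_m}E_m .$$
Put $g(\mathbf Y)=\dim E_{m+1}$. By Proposition \ref{minor}, shrinking any
$Y_t$ replaces each $E_s$ by a minor, and $g$ is subadditive under unions in
each argument $Y_t$. The full selection has $g=b_S$, and
$\dim E_t\le|P|^{t-1}$ always.

Among selections with $g>0$, choose one maximizing
$$g(\mathbf Y)\Big/\prod_{t=1}^m(\dim E_t)^\eta .$$
Let $\delta_t$ be the dimension of $E_t$ for this selection, and let
$g_0=\delta_{m+1}$. Then $\delta_1=1$, and comparison with the full selection
gives
\begin{equation}\label{gzero}
g_0\ge b_S\,|P|^{-m^2\eta}.
\end{equation}
Set $x_t=L\delta_{t+1}/\delta_t$, so that $x_1\cdots x_m=L^mg_0$. We will
shrink $Y_1,\dots,Y_m$ in this order so that, after step $t$,
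\begin{equation}\label{step}
g\ge2^{-t}g_0\qquad\text{and}\qquad b_T(E_{t+1})\le x_t\,b_T(E_t)
\quad\text{for all }T.
\end{equation}
Later steps fix $E_t$ and replace $E_{t+1}$ by a minor, so the second
inequality persists. Throughout the process $\dim E_s\le\delta_s$.

At step $t$, let $X$ be the current system $E_{t+1}$, a quotient of
$\B_{j_t}E_t$. For $C\subset Y_t$, let
$v(C)=\dim\sum_{\sigma\in C}V_\sigma(E_t)$. Choose $H\subset Y_t$ minimizing
$$\dim X(Y_t\setminus H)+x_t\,v(H),$$
and let $Y'=Y_t\setminus H$. Comparison with the empty set gives
$v(H)\le\delta_{t+1}/x_t=\delta_t/L$. Hence replacing $Y_t$ by $H$ would give a
selection with $\dim E_t\le\delta_t/L$. By our maximal choice, that selection
has $g\le L^{-\eta}g_0\le2^{-m}g_0$. By subadditivity, replacing $Y_t$ by $Y'$
leaves
$$g\ge2^{-(t-1)}g_0-2^{-m}g_0\ge2^{-t}g_0 .$$
We make the latter replacement. The new $E_{t+1}$ embeds in $X$ with image
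$X(Y')$. For $C\subset Y'$, comparing $H$ with $H\cup C$ and using
$v(H\cup C)\le v(H)+v(C)$ gives
$$\dim X(Y')\le\dim X(Y'\setminus C)+x_t\,v(C).$$
The new $E_t$ has $V_\sigma=0$ for $\sigma\in P_{j_t+1}\setminus Y'$. So
Proposition \ref{rado} applies to the new $E_t$ and $E_{t+1}$, and proves
(\ref{step}).

Now take the final selection. For $T\subset S$, put
$T_t=T\cap\{j_t,\dots,j_m\}$, with $T_{m+1}=\emptyset$. If $j_t\in T$, then
$b_{T_t}(E_t)\ge b_{T_{t+1}}(E_{t+1})$, since $E_{t+1}$ is a minor of
$\B_{j_t}E_t$. If $j_t\notin T$, then
$b_{T_t}(E_t)\ge b_{T_{t+1}}(E_{t+1})/x_t$ by (\ref{step}). Therefore
$$b_T\ge2^{-m}g_0\prod_{t:\,j_t\notin T}x_t^{-1}.$$
Let $\lambda=\sum_T\lambda_T$. The sets omitting a given $j_t$ have total
weight $\lambda-1$, so
$$\prod_Tb_T^{\lambda_T}\ge(2^{-m}g_0)^\lambda\,(L^mg_0)^{1-\lambda}.$$
With (\ref{gzero}), this gives
\begin{equation}\label{weak}
b_S\le K\,|P|^{m^2\eta}\prod_Tb_T^{\lambda_T},
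\end{equation}
where $K=2^{m\lambda}L^{m(\lambda-1)}$ does not depend on $P$ or $\varepsilon$.

Finally, consider the poset of $k$-tuples of elements of $P$ of equal rank,
ordered componentwise, with the products of the numbers $\varepsilon$ as its
coefficients. A system $E$ on $P$ gives a system $E^{\otimes k}$ on this poset,
with $V_{(y_1,\dots,y_k)}=V_{y_1}\otimes\dots\otimes V_{y_k}$. Since tensor
products distribute over sums of subspaces,
$\B_j(E^{\otimes k})=(\B_jE)^{\otimes k}$ as systems. So the iterated ranks of
the new poset are $b_T^k$, and it has at most $|P|^k$ elements. Apply
(\ref{weak}) to it, take $k$th roots, and let $k\to\infty$ and then
$\eta\to0$.
\end{proof}

\section{The growth of $F(P)$}\label{growth}

From now on $P$ is Gorenstein$^*$ of rank $n+1$. We apply \S\ref{ranks} to
$P\setminus\{\hat1\}$, taking for $\varepsilon$ the cellular incidence numbers
(see \cite{K1,MY}). With these, the chain complex spanned by $[y,x]$ is exact
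for $y<x<\hat1$, and the one spanned by $[y,\hat1)$ is exact in degrees less
than $n$. Here the degree of an element is its rank.

\subsection{Iterated ranks and the basis $\Theta_w$}

\begin{proposition}\label{ident}
For every $S\subset[n-1]$ we have $b_S=\beta_S$.
\end{proposition}

\begin{proof}
For a system $E$, let $C^y(E)=\bigoplus_{x\ge y}x\otimes V_x$ be the chain
complex with differential induced by $\varepsilon$. Call $E$ \emph{$k$-exact}
if $V_{\hat0}=E^*$ and every $C^y(E)$ is exact in degrees less than $k$. The
system $\one$ is $n$-exact. We claim that if $E$ is $k$-exact and $j<k$, then
$\B_jE$ is $j$-exact and
\begin{equation}\label{euler}
\dim V_y(\B_jE)=\sum_{x\ge y,\ r(x)\le j}(-1)^{j-r(x)}\dim V_x(E).
\end{equation}

Both sides vanish if $r(y)>j$, so suppose $r(y)\le j$. The space $V_y(\B_jE)$
is dual to the projection of $\B_jE$ to the coordinates $x\ge y$. This
projection is the space of boundaries of degree $j$ in $C^y(E)$, which equals
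the space of cycles. Dualizing gives exact sequences
$$0\to C^y_{r(y)}(E)^*\to\dots\to C^y_j(E)^*\to V_y(\B_jE)\to0,$$
compatible with the inclusions among the $V_y$. This proves (\ref{euler}).

Next form the double complex $\bigoplus z\otimes V_x(E)^*$, summed over
$y\le z\le x$ with $r(x)\le j$, using the boundary in $z$ and the coboundary in
$x$. For fixed $z$ it resolves $V_z(\B_jE)$. So its total homology in degree
$r(z)-r(x)=i$ is $H_{i+j}(C^y(\B_jE))$. For fixed $x$ it is exact unless $x=y$,
so the total homology vanishes for $i\ne0$. Also
$V_{\hat0}(\B_jE)=(\B_jE)^*$ by definition. This proves the claim.

Let $S=\{j_1>\dots>j_m\}$. Iterating (\ref{euler}) gives
$$b_S=\sum(-1)^{\sum_t(j_t-r_t)}f_{\{r_1,\dots,r_m\}\setminus\{0\}},$$
summed over $0\le r_m\le\dots\le r_1$ with $r_t\le j_t$. The right side is a
linear functional $\ell_S$ evaluated at $F(P)$. By (\ref{bhw}), it suffices to
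show that $\ell_S(\theta_T)$ is $1$ if $T\subset S$ and $0$ otherwise.

For sparse $R$, let $A_R=R\cup(R+1)$ and
$\zeta_R=\sum_{U\cap A_R=\emptyset}2^{|U|}M_U$. Inclusion--exclusion in
(\ref{theta}) gives
$$\theta_T=2^{-|T|}\sum_{R\subset T}(-1)^{|R|}\zeta_R .$$
If $0\le a\le j$ and $a\notin A_R$, then
$$(-1)^{j-a}+2\sum_{a<a'\le j,\ a'\notin A_R}(-1)^{j-a'}=
\begin{cases}-1&\text{if }j\in R,\\ \phantom{-}1&\text{otherwise.}\end{cases}$$
Indeed, the expression equals $1$ when no term is omitted, and the omitted
terms cancel in pairs, except for $a'=j$ when $j\in R$. Summing over
$r_1,\dots,r_m$ in this order gives $\ell_S(\zeta_R)=(-1)^{|R\cap S|}$. Hence
$\ell_S(\theta_T)=2^{-|T|}\sum_{R\subset T}(-1)^{|R\setminus S|}$, as required.
\end{proof}

\subsection{Inequalities}

We can now prove the main result of this section.

\begin{theorem}\label{main}
Let $P$ be a Gorenstein$^*$ poset of rank $n+1$, and let $S\subset[n-1]$.
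\begin{enumerate}
\item There are real numbers $x_j\ge1$, $j\in S$, such that
$$\prod_{j\in S}x_j=\beta_S\qquad\text{and}\qquad
\prod_{j\in T}x_j\le\beta_T\quad\text{for all }T\subset S.$$
\item If $\lambda_T\ge0$, $T\subset[n-1]$, satisfy
$\sum_{T\ni j}\lambda_T\ge1$ for every $j\in S$, then
$$\beta_S\le\prod_T\beta_T^{\lambda_T}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Maximize $\sum_{j\in S}\xi_j$ over real $\xi_j$ subject to
$\sum_{j\in T}\xi_j\le\log\beta_T$ for all nonempty $T\subset S$. The dual
linear program minimizes $\sum\lambda_T\log\beta_T$ over the weights of Theorem
\ref{cover}. By that theorem and Proposition \ref{ident}, its value is
$\log\beta_S$. Take $x_j=e^{\xi_j}$ at an optimum. Since
$\beta_S/x_j\le\beta_{S\setminus\{j\}}\le\beta_S$, we have $x_j\ge1$. This
proves (1), and (2) follows from
$\beta_T\ge\beta_{T\cap S}\ge\prod_{j\in T\cap S}x_j$.
\end{proof}

For instance, $\beta_{ijk}^2\le\beta_{ij}\beta_{ik}\beta_{jk}$. Since
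$\omega(U\triangle V)\subset\omega(U)\cup\omega(V)$, we also obtain

\begin{corollary}
For any Gorenstein$^*$ poset, $h_{U\triangle V}\le h_Uh_V$ for all
$U,V\subset[n]$.
\end{corollary}

\subsection{Realization by spheres}

Let $\mathbf x$ assign a vector $x^S\in[1,\infty)^S$ to each sparse
$S\subset[n-1]$. For $T\subset[n-1]$, put
$$\mu_{\mathbf x}(T)=\max_{S\text{ sparse}}\ \prod_{j\in S\cap T}x^S_j .$$
Up to constant factors, these functions are exactly the flag $h$-vectors of
Gorenstein$^*$ posets.

\begin{theorem}\label{char}
For each $n\ge2$ there is a constant $C$ with the following property. Consider
the condition
$$\mu_{\mathbf x}(\omega(U))\le h_U(P)\le C\,\mu_{\mathbf x}(\omega(U))
\quad\text{for all }U\subset[n].$$
Every Gorenstein$^*$ poset $P$ of rank $n+1$ satisfies it for some $\mathbf x$.
Conversely, for every $\mathbf x$ it is satisfied by the face poset $P$ of some
regular CW $(n-1)$-sphere.
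\end{theorem}

\begin{proof}
Given $P$, take $x^S$ from Theorem \ref{main}(1). Then
$\prod_{j\in S\cap T}x_j^S\le\beta_{S\cap T}\le\beta_T$, while
$$\beta_T\le\sum_{S\subset T\text{ sparse}}\beta_S\le2^n\mu_{\mathbf x}(T).$$

For the converse we use the inverse of Reading's zipping operation \cite{Re},
as in \cite{MN2}. Let $y$ be a facet of a cell $z$ in a PL regular CW sphere.
Subdivide $z$ by a new cell $y'$ with the same boundary as $y$. One piece is
bounded by $y\cup y'$, and the other keeps the name $z$. This adds
$\psi_{[\hat0,y]}\,\dd\,\psi_{[z,\hat1]}$ to the $\cd$-index
\cite[\S4]{Re}. The operation can be repeated at $y'<z$, adding the same
polynomial each time.

Fix a simplicial $n$-polytope $P_0$ having pairwise disjoint facets indexed by
the sparse sets $S$, and fix a flag $y_1^S<\dots<y_n^S$ of faces in each of
these facets. For each $j\in S$, in increasing order, perform the operation
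$N_j^S=\lceil x_j^S\rceil-1$ times at $y^S_j<y^S_{j+1}$. At that moment
$[y_{j+1}^S,\hat1]$ is unchanged, and $[\hat0,y_j^S]$ has been changed only by
the earlier operations on the same flag. By induction, the resulting sphere $P$
has
$$\psi_P=\psi_{P_0}+\sum_S\ \sum_{\emptyset\ne R\subset S}
\Big(\prod_{j\in R}N_j^S\Big)\psi_{S,R}.$$
Here, for $R=\{i_1<\dots<i_k\}$,
$$\psi_{S,R}=\psi_{[\hat0,\,y^S_{i_1}]}\,\dd\,\psi_{[y^S_{i_1+1},\,y^S_{i_2}]}
\,\dd\cdots\dd\,\psi_{[y^S_{i_k+1},\,\hat1]},$$
with the intervals taken in $P_0$. The coefficients of $\psi_{S,R}$ are
nonnegative and bounded in terms of $n$. It contains $w_R$ with coefficient
$1$, and it involves only words $w_{R'}$ with $R'\supset R$. Hence
$\beta_T(P)$ lies between $\max_S\prod_{j\in S\cap T}(1+N_j^S)$ and a constant
multiple of it. Since $x^S_j\le1+N^S_j\le2x^S_j$, the result follows.
\end{proof}

Each $f_U$ is a sum of flag $h$-numbers, so the possible flag $f$-vectors are
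also determined up to a constant factor.

\section{A sphere with no colored complex}\label{sphere}

The numbers $x_j$ in Theorem \ref{main} are real, while the face numbers of a
complex obey further restrictions that come from integrality. In this section
we construct a sphere that violates one of them.

\subsection{The construction}

Throughout, $(i,j,k)$ ranges over the permutations of $(1,2,3)$. We define a
graded poset $P$ of rank $7$. Its atoms are $v_0,v_1,v_2,v_3$, and the table
lists the elements covered by each element of ranks $2$ to $6$.
$$
\begin{array}{c|l|l}
\text{rank}&\text{element}&\text{covers}\\ \hline
2&q_k&v_i,\ v_j\\
&o_i,\ g_{ij}&v_0,\ v_i\\ \hline
3&u&q_1,\ q_2,\ q_3\\
&t_k&q_k,\ o_i,\ o_j\\
&s_k&q_k,\ g_{ij},\ g_{ji}\\
&m_i&g_{ij},\ g_{ik}\\
&e_{ij}&o_i,\ g_{ij}\\ \hline
4&u^*&u,\ t_1,\ t_2,\ t_3\\
&t_i^*&u,\ t_i,\ s_j,\ s_k,\ m_i,\ e_{ji},\ e_{ki}\\
&s_i^*&t_j,\ t_k,\ s_j,\ s_k,\ m_i,\ e_{ji},\ e_{ki}\\
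&m_i^*&t_i,\ s_i,\ e_{jk},\ e_{kj}\\
&e_{ij}^*&t_j,\ s_j,\ m_k,\ e_{kj},\ e_{ik}\\ \hline
5&q_i^*&u^*,\ t_i^*,\ s_i^*\\
&o_i^*&t_j^*,\ t_k^*,\ e_{ij}^*,\ e_{ik}^*\\
&g_{ij}^*&s_k^*,\ m_i^*,\ e_{ij}^*\\ \hline
6&v_i^*&q_j^*,\ q_k^*,\ o_i^*,\ g_{ij}^*,\ g_{ik}^*\\
&v_0^*&\text{all } o_i^* \text{ and all } g_{ij}^*
\end{array}
$$
The ranks $1,\dots,6$ contain $4,12,16,16,12,4$ elements. One reads from the
table that $x\leftrightarrow x^*$ reverses all cover relations, so $P$ is
self-dual.

\begin{proposition}\label{pl}
The order complex of every open interval of $P$ is a PL sphere. In particular,
$P$ is the face poset of a regular CW decomposition of $S^5$.
\end{proposition}

\begin{proof}
We identify elements with closed cells. We use the fact that two PL $d$-balls
meeting in a $(d-1)$-ball of their boundaries form a PL ball, while two meeting
exactly in their common boundary form a PL sphere.

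The $2$-cells $u,t_i,s_i$ are triangles, and $m_i,e_{ij}$ are bigons. The three
discs
$$u\cup t_i,\qquad t_j\cup t_k,\qquad
s_j\cup s_k\cup m_i\cup e_{ji}\cup e_{ki}$$
have disjoint interiors and the common boundary $o_j\cup q_k\cup q_j\cup o_k$.
Their pairwise unions are the boundaries of $u^*$, $t_i^*$ and $s_i^*$. These
boundaries are therefore $2$-spheres, and $\partial q_i^*$ is a $3$-sphere.
Similarly, the discs
$$e_{kj},\qquad t_i\cup s_i\cup e_{jk},\qquad t_j\cup s_j\cup m_k\cup e_{ik}$$
have disjoint interiors and the common boundary $o_k\cup g_{kj}$. Their
pairwise unions are the boundaries of $m_i^*$, $e_{ij}^*$ and $s_k^*$. So these
are $2$-spheres too, and $\partial g_{ij}^*$ is a $3$-sphere.

The cells $t_j^*$ and $e_{ik}^*$ meet in the disc $s_k\cup m_j\cup e_{ij}$.
Their union is thus a $3$-ball, with boundary
$u\cup t_j\cup t_k\cup s_i\cup e_{jk}\cup e_{kj}$. The ball
$t_k^*\cup e_{ij}^*$ has the same boundary, and the two interiors are disjoint.
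So $\partial o_i^*$ is a $3$-sphere.

The cells $q_j^*$ and $g_{ik}^*$ meet in $s_j^*$, so their union is a $4$-ball,
as is $q_k^*\cup g_{ij}^*$. These two balls meet in $u^*\cup m_i^*$, which is a
$3$-ball because $u^*\cap m_i^*=t_i$. Their union is a $4$-ball with boundary
$\partial o_i^*$. So $\partial v_i^*$ is a $4$-sphere for $i=1,2,3$.

Links in PL spheres are PL spheres. Hence we have treated every interval
$(x,y)$ with $y\notin\{v_0^*,\hat1\}$ and, by duality, every one with
$x\notin\{\hat0,v_0\}$. Four intervals remain, and we take them in order of
increasing length. Each is a closed PL manifold, because its proper
subintervals are spheres. It then suffices to find an order ideal $J$ in it
such that $J$ and its complement have collapsible order complexes. Indeed,
these are complementary full subcomplexes, so their derived neighborhoods cover
the manifold and meet in their common boundary. Each neighborhood is a ball by
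\cite[Corollary 3.27]{RS}.

The interval $(v_0,v_0^*)$ is the face poset of a $3$-dimensional complex. Its
nine vertices are the $o_i$ and $g_{ij}$, and its fifteen edges are the $t_i$,
$s_i$, $m_i$ and $e_{ij}$. Begin with the spanning tree formed by $t_1$, $t_2$
and all the $e_{ij}$. Add the following pairs, each an edge and a $2$-cell, in
order:
$$(s_1,m_1^*),\ (s_2,m_2^*),\ (m_3,e_{12}^*),\ (m_1,e_{32}^*),\
(m_2,e_{31}^*),\ (t_3,t_3^*),\ (s_3,m_3^*).$$
Each addition is an elementary expansion, so the resulting ideal $J$ is
collapsible. Its complement is dual to the graph on the same nine vertices with
edges $t_1,t_2,s_1,s_2,s_3,e_{13},e_{21},e_{23}$, and this graph is a tree.
Thus $(v_0,v_0^*)$ is a sphere.

For $(\hat0,v_0^*)$, let $J$ consist of the elements $x\not\ge v_0$. Then $J$
has maximum $u$ and its complement has minimum $v_0$, so both are cones. The
interval $(v_0,\hat1)$ follows by duality. The same ideal $J$ then works for
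$(\hat0,\hat1)$.
\end{proof}

\subsection{The coefficients}

\begin{proposition}\label{coeff}
The poset $P$ has $\alpha_1=\alpha_5=2$, $\alpha_{13}=\alpha_{35}=3$ and
$\alpha_{135}=6$.
\end{proposition}

\begin{proof}
Suppose $U$ is sparse. By (\ref{bhw}) and (\ref{theta}), the quantity
$\sum_{V\subset U}(-2)^{|U\setminus V|}f_V$ is the sum of $\alpha_T$ over those
$T$ with $|T|=|U|$ whose pairs $\{i,i+1\}$ all meet $U$. When $U$ is $\{1\}$,
$\{1,3\}$ or $\{1,3,5\}$, the only such set is $T=U$.

We have $f_1=4$, $f_3=16$ and $f_5=12$. There are seven triangles and nine
bigons, so $f_{13}=39$. Every $4$-cell contains all four vertices, so
$f_{15}=48$. Each of the three cells $q_i^*$ contains six triangles and three
bigons. Each of the three $o_i^*$ contains six of each kind, and each of the
six $g_{ij}^*$ contains four of each. Hence
$$f_{35}=3\cdot9+3\cdot12+6\cdot8=111,\qquad
f_{135}=3\cdot24+3\cdot30+6\cdot20=282.$$
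It follows that $\alpha_1=4-2=2$, that $\alpha_{13}=39-2(4+16)+4=3$, and that
$$\alpha_{135}=282-2(39+48+111)+4(4+16+12)-8=6.$$
Duality reverses $\cd$-words, so $\alpha_5=\alpha_1$ and
$\alpha_{35}=\alpha_{13}$.
\end{proof}

\begin{theorem}\label{false}
The Murai--Nevo conjecture holds for all Gorenstein$^*$ posets of rank $n+1$ if
and only if $n\le5$. For every $n\ge6$ it fails for a regular CW
$(n-1)$-sphere.
\end{theorem}

\begin{proof}
Suppose a colored complex has the face numbers of Proposition \ref{coeff}.
Since $\alpha_{135}=\alpha_1\alpha_{35}$, each edge colored $\{3,5\}$ forms a
triangle with both vertices of color $1$. Since $\alpha_{13}=3$, at most one
vertex of color $3$ is adjacent to both of them. So all edges colored $\{3,5\}$
contain this vertex, and $3=\alpha_{35}\le\alpha_5=2$, a contradiction. This
settles $n=6$.

Attaching two new cells, each along the whole sphere, raises the dimension by
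one and multiplies the $\cd$-index by $\cc$ on the right. This leaves the five
coefficients unchanged and gives all $n>6$.

For $n\le5$, sparse subsets of $[n-1]$ have at most two elements. The
conjecture then amounts to the inequalities $\alpha_{ij}\le\alpha_i\alpha_j$,
which are proved in \cite{MY}.
\end{proof}

\begin{remark}
Our sphere has $\alpha_{15}=f_{16}-2f_1-2f_6+4=4$. So its coefficients
$\alpha_{13}$, $\alpha_{15}$, $\alpha_{35}$ and $\alpha_{135}$ are the face
areas and the volume of a box with sides $2$, $\frac32$ and $2$. The poset is
not a lattice, and the conjecture remains open for polytopes.
\end{remark}

\begin{remark}
We have not decided whether Theorem \ref{cover} holds with $\alpha$ in place of
$b=\beta$ for all Gorenstein$^*$ posets. In particular, Theorem \ref{main} does
not contain the inequalities for $\alpha$ in \cite{MY,K2}. The statement for
$\alpha$ does hold for shellable spheres in the sense of \cite{K2}, which
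include polytopes. Let $S$ be sparse and $j=\max S$. It is shown in
\cite[\S2]{K2} that there are shellable spheres $\Pi_a$ such that, for all
$T\subset S\setminus\{j\}$,
$$\alpha_{T\cup\{j\}}(P)=\sum_a\alpha_T(\Pi_a)\qquad\text{and}\qquad
\alpha_T(\Pi_a)\le\alpha_T(P).$$
Induction on $|S|$ and H\"older's inequality then give
$$\alpha_S(P)\le\prod_{T\not\ni j}\alpha_T(P)^{\lambda_T}\,
\sum_a\prod_{T\ni j}\alpha_{T\setminus\{j\}}(\Pi_a)^{\lambda_T}
\le\prod_T\alpha_T(P)^{\lambda_T}.$$
The sphere above attains equality in
$\alpha_{135}^2\le\alpha_{13}\alpha_{15}\alpha_{35}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHW} L. J. Billera, S. K. Hsiao and S. van Willigenburg,
\emph{Peak quasisymmetric functions and Eulerian enumeration},
Adv. Math. \textbf{176} (2003), 248--276; arXiv:0706.3486.

\bibitem{BT} B. Bollob\'as and A. Thomason,
\emph{Projections of bodies and hereditary properties of hypergraphs},
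Bull. London Math. Soc. \textbf{27} (1995), 417--424.

\bibitem{CGS} F. Caster, D. Guyer and J. A. Samper,
\emph{Poset partitions and the combinatorics of the $\cd$-index},
arXiv:2602.02913.

\bibitem{Ed} J. Edmonds,
\emph{Submodular functions, matroids, and certain polyhedra},
Combinatorial Structures and their Applications, Gordon and Breach, 1970,
69--87.

\bibitem{GW} D. Guyer and A. Waugh,
\emph{Interpretations of the $\cd$-index}, arXiv:2610.25491.

\bibitem{K1} K. Karu, \emph{The $\cd$-index of fans and posets},
Compos. Math. \textbf{142} (2006), 701--718.

\bibitem{K2} K. Karu, \emph{$M$-vector analogue for the $\cd$-index},
arXiv:1412.6048.

\bibitem{MN1} S. Murai and E. Nevo,
\emph{On the $\cd$-index and $\gamma$-vector of S$^*$-shellable CW-spheres},
Math. Z. \textbf{271} (2012), 1309--1319.

\bibitem{MN2} S. Murai and E. Nevo,
\emph{The flag $f$-vectors of Gorenstein$^*$ order complexes of dimension 3},
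arXiv:1108.0572.

\bibitem{MY} S. Murai and K. Yanagawa,
\emph{Squarefree $P$-modules and the $\cd$-index},
Adv. Math. \textbf{265} (2014), 241--279.

\bibitem{Re} N. Reading, \emph{The $\cd$-index of Bruhat intervals},
Electron. J. Combin. \textbf{11} (2004), R74.

\bibitem{RS} C. P. Rourke and B. J. Sanderson,
\emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{St} R. P. Stanley, \emph{Flag $f$-vectors and the $\cd$-index},
Math. Z. \textbf{216} (1994), 483--499.

\bibitem{Stem} J. R. Stembridge, \emph{Enriched $P$-partitions},
Trans. Amer. Math. Soc. \textbf{349} (1997), 763--788.

\end{thebibliography}
\end{document}
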